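\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\B}{\mathbf B}
\newcommand{\W}{\mathscr W}
\newcommand{\Lp}{\mathscr L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{The Extremals of the Burkholder Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all cases of equality in the integral inequality for the planar Burkholder functional $\B_p$, for every $1<p<\infty$, $p\ne2$, and every linear boundary value. If the boundary value is not a nonzero conformal map, it is the only extremal. With identity boundary values, $f$ is extremal exactly when $|Df|\geqslant1$ and each set $\{|Df|>t\}$ is a union of disjoint discs, on whose boundary circles $f$ is a dilation by the factor $t$. The discs need not be concentric, so there are extremals beyond the known piecewise radial ones. The same description holds in all even dimensions. In every dimension it yields the extremals of the sharp $\Lp^p$-bound for quasiregular mappings.
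\end{abstract}
\maketitle

\section{Introduction}

An integrand $\mathbf E:\R^{n\times n}\to\R$ is \emph{quasiconcave} when its integral cannot be raised by perturbing a linear map $A$ inside a bounded open set $\Omega\subset\R^n$:
\[
\int_\Omega\mathbf E(Df)\,dx\leqslant \mathbf E(A)\,|\Omega|,\qquad f\in A+\mathscr C_\circ^\infty(\Omega,\R^n).
\]
The notion goes back to Morrey \cite{Mo}, as does the question whether it follows from concavity along rank-one lines. The principal test case has been the functional of Burkholder \cite{Bu}, in the $n$-dimensional form of Iwaniec \cite{Iw},
\[
\B_p(A)=\frac pn\,|A|^{p-n}\det A+\Big(1-\frac pn\Big)|A|^p,\qquad p>\frac n2 .
\]
Here $|A|$ is the operator norm and $n\geqslant2$. The inequality in question is
\begin{equation}\label{ineq}
(p-n)\int_\Omega\big[\B_p(Df)-\B_p(A)\big]\,dx\leqslant0,\qquad f\in A+\W^{1,p}_0(\Omega,\R^n).
\end{equation}
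We always extend such a map by $A$ outside $\Omega$.

Astala, Iwaniec, Prause and Saksman \cite[Theorems 1.2, 1.3]{AIPS} proved \eqref{ineq} in the plane for $p\geqslant2$, $A=Id$ and $\B_p(Df)\geqslant0$. General $A$ was reached, under the same sign condition, in \cite{AFGKK}, and gradient maps were treated in \cite{Gu}. Agazzi et al.\ \cite{Ag} then proved the planar inequality without any restriction. Huang, Bian and Li \cite{HBL} extended it to all dimensions for $p>n$ and a family of boundary values that includes the identity, assuming $\det Df\geqslant0$ when $n$ is odd.

The inequality has many cases of equality. Following \cite{BM,Iw}, a large class of \emph{piecewise radial} extremals is built in \cite[Section 5]{AIPS}. In the converse direction, it is shown in \cite{HBL} that the $n-1$ largest singular values of an extremal coincide, and that all extremals of the $\Lp^p$-bound \eqref{Lp} below have the same distribution of $|Df|$. As far as we know, the extremal mappings themselves have not been determined, even in the setting of \cite{AIPS}. This paper determines them.

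\begin{definition}
Let $p>n/2$. A map $f\in Id+\W_0^{1,p}(\Omega,\R^n)$ is \emph{spherical} if $|Df|\geqslant1$ almost everywhere and the following holds for every $t\geqslant1$. Up to a null set, $\{|Df|>t\}$ is the union $U_t$ of a family of disjoint open balls, possibly empty, and on the boundary of each ball $B$ of the family the trace of $f$ has the form $tx+b_B$ with $b_B\in\R^n$.
\end{definition}

\begin{theorem}\label{plane}
Let $n=2$, $1<p<\infty$, $p\ne2$, and let $f\in A+\W_0^{1,p}(\Omega,\R^2)$.
\begin{enumerate}
\item If $A$ is a positive multiple of a rotation, equality holds in \eqref{ineq} if and only if $A^{-1}f$ is spherical.
\item For every other $A$, equality holds in \eqref{ineq} only for $f=A$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{even}
Let $n$ be even, $p>n/2$, $p\neq n$ and $A=Id$. Then \eqref{ineq} holds, with equality if and only if $f$ is spherical.
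\end{theorem}

No injectivity, smoothness or sign condition is assumed. Apart from integrability, the extremals do not depend on $p$. The piecewise radial maps do not exhaust them: Section \ref{se:examples} gives smooth extremals whose level spheres have moving centres.

Both theorems rest on a rigidity statement that is valid in every dimension. Define the \emph{truncated differential} by
\[
[Df]_t=Df\ \ \text{where } |Df|\leqslant t,\qquad [Df]_t=tI\ \ \text{where } |Df|>t.
\]
Call $f\in Id+\W^{1,p}_0(\Omega,\R^n)$ \emph{balanced} if $|Df|\geqslant1$ almost everywhere and
\begin{equation}\label{bal}
\int_\Omega\det\,[Df]_t\,dx=|\Omega|\qquad\text{for all } t\geqslant1 .
\end{equation}
This condition involves only the joint distribution of $|Df|$ and $\det Df$. It nevertheless fixes the geometry.

\begin{theorem}\label{rigid}
Let $n\geqslant2$ and $p>n/2$. A map $f\in Id+\W^{1,p}_0(\Omega,\R^n)$ is balanced if and only if it is spherical. In that case $f$ is a gradient, and the balls can be chosen so that $U_t$ decreases in $t$ and
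\begin{equation}\label{formula}
f(x)=x+\int_1^\infty\big(x-c_t(x)\big)\,dt\qquad\text{for a.e. } x .
\end{equation}
Here $c_t(x)$ is the centre of the ball of $U_t$ containing $x$, and $c_t(x)=x$ if $x\notin U_t$.
\end{theorem}

We draw two consequences for quasiconformal theory. The first settles the equality case of \cite[Theorem 3.5]{AIPS}, including the borderline exponent, at which $Df$ need not lie in $\Lp^p$.

\begin{corollary}\label{principal}
Let $f:\mathbb C\to\mathbb C$ be $K$-quasiconformal, $K>1$, and conformal outside the unit disc $\DD$, with $f(z)=z+O(1/z)$. Let $2<p\leqslant 2K/(K-1)$. Then $\int_\DD\B_p(Df)=\pi$ if and only if $f$ is the identity outside $\DD$, is spherical, and satisfies $t^p\,|\{|Df|>t\}|\to0$ as $t\to\infty$.
\end{corollary}

The second concerns maps $f\in Id+\W^{1,n}_0(\Omega,\R^n)$ with $|Df|^n\leqslant K\det Df$, where $K>1$. For these,
\begin{equation}\label{Lp}
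\int_\Omega|Df|^p\,dx\leqslant\frac{p_*}{p_*-p}\,|\Omega|,\qquad n<p<p_*:=\frac{nK}{K-1},
\end{equation}
by \cite[Corollary 4.1]{AIPS} in the plane and \cite[Theorem 1.2]{HBL} in general.

\begin{corollary}\label{Lpcor}
In every dimension $n\geqslant2$, equality holds in \eqref{Lp} if and only if $f$ is spherical and $|Df|^n=K\det Df$ almost everywhere in $\Omega$. If, in addition, $Df$ is locally bounded outside a finite subset of $\R^n$, then $\Omega$ is up to a null set a finite union of disjoint balls $B(c,r)$, on each of which
\[
f(x)=c+(x-c)\big(|x-c|/r\big)^{1/K-1}.
\]
\end{corollary}

Let us outline the argument. As in \cite{BM}, we write $\B_p$ as an integral of simpler functionals, one for each level $t$. These obey the inequalities of \cite{Ag,HBL}, so an extremal gives equality at every level, and this makes it balanced. The new work starts there. A comparison of traces shows that a balanced map is a gradient, $f=\nabla\varphi$. An obstacle problem then shows that $[Df]_t$ is again a Hessian, of a function that is quadratic on each component of $\{|Df|>t\}$. Finally, the quadratic polynomials at two different levels agree on a sphere, and this sphere separates the boundaries of the two components. Letting the levels merge produces the balls.

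The middle step is the following lemma. For symmetric $M$ put
\[
Q_t(M)=\frac{(\tr N)^2-\tr (N^2)}{n(n-1)},\qquad N=tI-M .
\]

\begin{lemma}[Truncation Lemma]\label{trunc}
Let $p>n/2$ and $f\in A+\W^{1,p}_0(\Omega,\R^n)$. Suppose that almost everywhere in $\R^n$
\begin{equation}\label{form}
Df=\lambda\,(I-\theta\,\nu\otimes\nu),\qquad \lambda=|Df|,\quad 0\leqslant\theta\leqslant2,\quad|\nu|=1,
\end{equation}
so that $f=\nabla\varphi$ with $\varphi\in\W^{2,p}_{loc}(\R^n)$. Let $t>|A|$, and assume
\begin{equation}\label{hyp}
\int_{\Omega\cap\{\lambda\leqslant t\}}Q_t(Df)\,dx=Q_t(A)\,|\Omega| .
\end{equation}
Then there is a continuous function $m\geqslant0$ in $\W^{2,p}(\R^n)$, supported in $\overline\Omega$, such that $D^2(\varphi+m)=tI$ on $U=\{m>0\}$ and, up to null sets,
\[
\{\lambda>t\}\subset U\subset\{\lambda\geqslant t\}.
\]
\end{lemma}

The function $m$ comes from partial balayage in the sense of \cite{GS}. The equality case of Newton's inequality enters as in Weinberger's proof \cite{We} of Serrin's theorem. Touching by paraboloids is familiar in this subject from \v Sver\'ak's work \cite{Sv}.

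\section{Proof of the Truncation Lemma}

Choose a cube containing $\overline\Omega$ in its interior, and identify opposite faces to obtain a torus $\TT$. The function $\varphi-\frac12Ax\cdot x$ is constant near the faces, so it lives on $\TT$. Put $g=nt-\Delta\varphi\in\Lp^p(\TT)$, and minimize
\[
\int_\TT\Big(\frac12|\nabla m|^2+gm\Big)dx\qquad\text{among } m\in\W^{1,2}(\TT),\quad m\geqslant0 .
\]
Since $p>n/2$, the function $g$ belongs to the dual of $\W^{1,2}(\TT)$. Its mean is $nt-\tr A>0$. Hence the functional is coercive on this cone, and a minimizer $m$ exists.

Comparing $m$ with $(m+\varepsilon\eta)^+$ for smooth $\eta$ gives
\[
\Big|\int_\TT\nabla m\cdot\nabla\eta\,\Big|\leqslant\int_\TT|g||\eta| .
\]
Thus $\Delta m\in\Lp^p$ and $m\in\W^{2,p}$. In particular $m$ is continuous and $U=\{m>0\}$ is open. Comparing with $m+\varepsilon\eta$ shows that $\Delta m\leqslant g$, with equality on $U$. Also $D^2m=0$ almost everywhere off $U$. Therefore $G=Df+D^2m$ satisfies, almost everywhere,
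\begin{equation}\label{G}
\tr G=nt\ \ \text{on } U,\qquad G=Df\ \text{ and }\ \tr Df\leqslant nt\ \ \text{off } U.
\end{equation}

By \eqref{form} we have $\tr Df=\lambda(n-\theta)\geqslant0$. So $G-A$ is the Hessian of a periodic function with bounded Laplacian, and $G\in\Lp^2$. By Plancherel's theorem, $(\tr H)^2-\tr(H^2)$ has mean zero for every such Hessian $H$. Together with \eqref{hyp} this gives
\[
\int_\TT Q_t(G)=Q_t(A)\,|\TT|=\int_{\TT\cap\{\lambda\leqslant t\}}Q_t(Df).
\]
In view of \eqref{G}, this can be rearranged as
\begin{equation}\label{three}
\int_{U\cap\{\lambda\leqslant t\}}Q_t(Df)\;-\int_{\{\lambda>t\}\setminus U}Q_t(Df)\;+\int_U\frac{\tr\big((tI-G)^2\big)}{n(n-1)}=0 .
\end{equation}

For matrices of the form \eqref{form},
\begin{equation}\label{Q}
Q_t(Df)=(t-\lambda)\Big(t-\lambda+\frac{2\theta\lambda}{n}\Big).
\end{equation}
This is positive where $\lambda<t$. On $\{\lambda>t\}\setminus U$ the inequality $\lambda(n-\theta)\leqslant nt$ gives $\theta\lambda/n\geqslant\lambda-t$, whence $Q_t(Df)\leqslant-(\lambda-t)^2<0$. So the three terms of \eqref{three}, taken with their signs, are nonnegative, and each must vanish. This proves the two inclusions and shows that $G=tI$ on $U$.

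Finally, $U$ is open and $\lambda\geqslant t>|A|$ almost everywhere on it. Hence $U\subset\overline\Omega$, and we may regard $m$ as a compactly supported function on $\R^n$. \qed

\section{Proofs of the Main Theorems}

We begin with two elementary lemmas. Throughout we write
\[
\lambda=|Df|,\qquad \theta=1-\lambda^{-n}\det Df\in[0,2],
\]
with $\theta=0$ where $\lambda=0$. This agrees with \eqref{form}, and $\B_p(Df)=\lambda^p(1-p\theta/n)$.

\begin{lemma}\label{matrix}
At every point $\tr Df\leqslant\lambda(n-\theta)$. Equality implies that $Df$ has the form \eqref{form}.
\end{lemma}

\begin{proof}
We must show that $\tr C\leqslant n-1+\det C$ when $|C|=1$, and examine equality. If $C$ is orthogonal the inequality is clear, since $\det C=-1$ forces an eigenvalue $-1$. Equality then means that $C$ is $I$ or a reflection $I-2\nu\otimes\nu$.

In general write $C=O_1\operatorname{diag}(\sigma_i)O_2$ with $O_1,O_2$ orthogonal and $0\leqslant\sigma_i\leqslant1$. Replace the $\sigma_i$ by independent random signs with means $\sigma_i$. The resulting orthogonal matrix $O$ has mean $C$, and $\det O$ has mean $\det C$. Averaging gives the inequality.

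In case of equality, every value of $O$ is $I$ or a reflection. If two of the $\sigma_i$ were less than $1$, then $O$ would take two different values of determinant $1$, which is impossible. So $O$ takes either one value, or two values of opposite determinants. Thus $C$ is a convex combination of $I$ and a reflection.
\end{proof}

\begin{lemma}\label{law}
Let $f$ be balanced. Then $\theta=0$ almost everywhere on each level set $\{\lambda=t\}$. For every monotone, locally Lipschitz $F:[1,\infty)\to\R$,
\begin{equation}\label{F}
\int_\Omega\theta\,\lambda F'(\lambda)\,dx=n\int_\Omega\big(F(\lambda)-F(1)\big)\,dx .
\end{equation}
In particular, $\int_\Omega\B_q(Df)=|\Omega|$ whenever $\lambda\in\Lp^q(\Omega)$.
\end{lemma}

\begin{proof}
Since $\det[Df]_t=\min(\lambda,t)^n-\theta\lambda^n\chi_{\{\lambda\leqslant t\}}$, condition \eqref{bal} says that
\[
\int_{\Omega\cap\{\lambda\leqslant t\}}\theta\lambda^n\,dx=\int_1^t ns^{n-1}\,|\{\lambda>s\}|\,ds,\qquad t\geqslant1 .
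\]
Hence $\lambda$ pushes the measure $\theta\,dx$ forward to $n\,|\{\lambda>s\}|\,ds/s$ on $[1,\infty)$. This measure has no atoms, and integrating $sF'(s)$ against it gives \eqref{F}. The last claim is the case $F(s)=s^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that $f$ is spherical, and fix $t\geqslant1$. For each ball $B$ of $U_t$, extend $h_B=f-tx-b_B\in\W^{1,p}_0(B)$ by zero. The series $\sum h_B$ converges in $\W^{1,p}$ by Poincar\'e's inequality. The map $f-\sum h_B$ has differential $[Df]_t$, so it is Lipschitz, and it is the identity near infinity. The determinant is a null Lagrangian, and \eqref{bal} follows.

Now suppose that $f$ is balanced.

\emph{Step 1: truncated potentials.} Formula \eqref{F} with $F(s)=s$ gives
\[
\int_\Omega\lambda(n-\theta)=n|\Omega|=\int_\Omega\tr Df .
\]
By Lemma \ref{matrix}, $Df$ has the form \eqref{form}. Write $f=\nabla\varphi$, with $\varphi=|x|^2/2$ near infinity. The function $\varphi$ is continuous because $p>n/2$.

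For $t>1$, formula \eqref{F} with $F(s)=((t-s)^+)^2$ is exactly \eqref{hyp}, by \eqref{Q}. Let $m_t$ be the function given by the Truncation Lemma, and put $m_1=|x|^2/2-\varphi$. For $t\geqslant1$ set
\[
\varphi_t=\varphi+m_t,\qquad U_t=\{m_t>0\}.
\]
By Lemma \ref{law}, $Df=tI$ almost everywhere on $\{\lambda=t\}$. Therefore, for all $t\geqslant1$,
\[
D^2\varphi_t=[Df]_t\leqslant tI,\qquad D^2m_t=(tI-Df)\,\chi_{\{\lambda>t\}} .
\]
In $\Lp^p$, the last expression is right-continuous in $t$ and tends to $0$ as $t\to\infty$. The supports of the $m_t$ lie in a fixed cube. Hence $m_t\to m_s$ uniformly as $t\searrow s$, and $m_t\to0$ uniformly as $t\to\infty$. In particular $m_1\geqslant0$.

\emph{Step 2: paraboloids.} By a \emph{$t$-paraboloid} we mean a quadratic polynomial with Hessian $tI$. Since $t|x|^2/2-\varphi_t$ is convex, at each point $x$ there is a $t$-paraboloid that lies above $\varphi_t$ on all of $\R^n$ and touches it at $x$. On a component $V$ of $U_t$, the function $\varphi_t$ coincides with a single $t$-paraboloid $P_V$. Consequently
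\begin{equation}\label{PV}
P_V\geqslant\varphi\ \ \text{on }\R^n,\qquad P_V=\varphi\ \ \text{on }\partial V .
\end{equation}

Let $1\leqslant s<t$ and $x\in V$, and let $P$ be the $s$-paraboloid touching $\varphi_s$ from above at $x$. The convex function $P_V-P$ is nonpositive on $\partial V$, hence also at $x$. This shows that $m_t\leqslant m_s$. By Step 1 it follows that
\begin{equation}\label{union}
U_s=\bigcup_{t>s}U_t,\qquad s\geqslant1 ,
\end{equation}
and the sets on the right increase as $t\searrow s$. The inclusions in the Truncation Lemma now give $U_s=\{\lambda>s\}$ up to a null set.

\emph{Step 3: a ball between two levels.} Let $s<t$, and let $V\subset W$ be components of $U_t$ and $U_s$ respectively. Write
\[
P_V-P_W=\frac{t-s}2\big(|x-c|^2-\kappa\big).
\]
By \eqref{PV}, this function is nonpositive on $\partial V$ and nonnegative on $\partial W$. The first fact shows that $\kappa>0$ and that $V$ lies in the open ball $B=B(c,\sqrt\kappa)$. The second shows that $B$ does not meet $\partial W$. As $B$ is connected and meets $W$,
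\begin{equation}\label{sandwich}
V\subset B\subset W .
\end{equation}

Now fix a component $W$ of $U_s$ and a point $x\in W$. For $t>s$ close to $s$, let $V_t$ be the component of $U_t$ containing $x$. By \eqref{union}, every compact path in $W$ lies in some $U_t$. So the sets $V_t$ increase to $W$ as $t\searrow s$. By \eqref{sandwich} there is a ball between any two of them. Thus $W$ is a bounded increasing union of open balls, and is itself an open ball.

\emph{Step 4: boundary values.} On $W$ we have $f=\nabla P_W-\nabla m_s$, and $\nabla P_W=sx+b_W$. On almost every line parallel to the $x_j$-axis, $m_s$ is of class $\mathscr C^1$, and it takes its minimum value $0$ where the line crosses $\partial W$. Hence $\partial_jm_s$ has zero trace on $\partial W$, for each $j$. This proves that $f$ is spherical.

\emph{Step 5: the formula.} Let $v_t=\frac12(r^2-|x-c|^2)$ on each component $B(c,r)$ of $U_t$, and $v_t=0$ elsewhere. We claim that
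\begin{equation}\label{v}
(t-s)\,v_t\leqslant m_s-m_t\leqslant(t-s)\,v_s,\qquad 1\leqslant s<t .
\end{equation}
For the first inequality, let $V\subset W$ be as in Step 3. On $V$ the function $P_W-P_V-(t-s)v_t$ is affine, and on $\partial V$ it equals $P_W-\varphi\geqslant0$. For the second, let $x\in W$, and let $P$ be the $t$-paraboloid touching $\varphi_t$ from above at $x$. On $W$ the function $P_W-P-(t-s)v_s$ is affine, and on $\partial W$ it equals $\varphi-P\leqslant0$. Outside $U_t$, respectively $U_s$, the two inequalities are trivial.

By \eqref{v}, $v_t$ decreases in $t$ and $m_1=\int_1^\infty v_t\,dt$. Moreover $\nabla v_t=c_t(x)-x$, and $\|\nabla v_t\|_1\leqslant\operatorname{diam}\Omega\cdot|\{\lambda>t\}|$ is integrable in $t$. Differentiating $\varphi=|x|^2/2-m_1$ gives \eqref{formula}.
\end{proof}

We turn to the relation between extremal and balanced maps. For the rest of this section $n=2k$ is even and $p>k$. Put $\rho(M)=|M|^k+|M|^{-k}\det M$, with $\rho(0)=0$, and for $t>0$ define
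\[
L_t(M)=\begin{cases}\det M,&|M|\leqslant t,\\ t^k\rho(M)-t^n,&|M|>t.\end{cases}
\]
For $n=2$ and $t=1$ this is the Burkholder--\v Sver\'ak function of \cite{BM,Ag}. The identity
\begin{equation}\label{factor}
\det M-\big(t^k\rho(M)-t^n\big)=\big(t^k-|M|^k\big)\big(t^k-|M|^{-k}\det M\big)
\end{equation}
shows that $L_t(M)$ is continuous in $(t,M)$, and that
\begin{equation}\label{lower}
L_t(M)\geqslant t^k\rho(M)-t^n,\qquad\text{with strict inequality if }|M|<t .
\end{equation}
Also $|L_t(M)|\leqslant3t^k|M|^k$. Hence the \emph{deficit}
\[
\delta(t)=\int_\Omega\big[L_t(Df)-L_t(A)\big]\,dx
\]
is continuous in $t>0$ and in $f\in A+\W^{1,p}_0$.

\begin{lemma}[\cite{Ag,HBL}]\label{level}
If $n=2$, or if $A=Id$, then $\delta(t)\geqslant0$ for all $t>0$.
\end{lemma}

\begin{proof}
We may assume that $f-A$ is smooth with compact support, and we work on a torus $\TT$ as before. For $n=2$ the claim follows by scaling from \cite[Theorem 1]{Ag}, which states that $\int_\TT L_1(A+D\psi)\geqslant L_1(A)|\TT|$ for every $A$ and every smooth periodic $\psi$. For $A=Id$ we recall the argument of \cite{HBL}, in the form needed here.

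Let $X=X(M)$ be the matrix of $k\times k$ minors of $M$, and let $Y=Y(M)$ be the matrix of their signed complementary minors. We use the Euclidean product $X:Y$ and norm $\|X\|$, normalized so that $\|I\|=1$. Then $X(I)=Y(I)=I$ and $X:Y=\det M$. Multiplying $M$ by rotations acts on $X$ and $Y$ by the same isometry. If $M$ is diagonal, so are $X$ and $Y$, and corresponding diagonal entries satisfy $|x|,|y|\leqslant|M|^k$ and $xy=\det M$. From $(|M|^k\pm x)(|M|^k\pm y)\geqslant0$ we get $|x+y|\leqslant\rho(M)$. So for every $M$,
\begin{equation}\label{XY}
\|Y\|\leqslant|M|^k,\qquad\|X+Y\|\leqslant\rho(M).
\end{equation}

Now take $M=Df$. Then $X$ and $Y$ have mean $I$. For $t\leqslant1$, by \eqref{lower} and \eqref{XY},
\begin{equation}\label{low}
L_t(Df)\geqslant t^k\rho(Df)-t^n\geqslant t^k\,I:(X+Y)-t^n ,
\end{equation}
and the right side has mean $2t^k-t^n=L_t(I)$.

Let $t>1$. The rows of $X-I$ are exact $k$-forms. The projection lemma \cite[Lemma 2.2]{HBL} provides a field $Z$ such that the rows of $Z-I$ are exact and
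\[
\|Z\|\leqslant t^k,\qquad Z=X\ \text{ a.e.\ where }\|Z\|<t^k,\qquad\int_\TT Z:(X-Z)\geqslant0 .
\]
The Hodge duals of the rows of $Y$ are closed, so $Z:Y$ has mean $1=L_t(I)$. It therefore suffices to prove that
\[
Z:(X+Y)-\|Z\|^2\leqslant L_t(Df).
\]
Where $\|Z\|=t^k$, this follows from \eqref{XY} and \eqref{lower}. Elsewhere $Z=X$, and the left side is $\det Df$. This equals $L_t(Df)$ if $\lambda\leqslant t$. If $\lambda>t$, then $\det Df\leqslant\|X\|\|Y\|\leqslant t^k\lambda^k$, and \eqref{factor} applies.
\end{proof}

Put $c_p=p(p-k)(p-n)/(kn)$. Integrating powers of $t$ gives
\[
\B_p(M)=-c_p\int_0^\infty t^{p-n-1}\big(L_t(M)-\epsilon\det M\big)\,dt,
\]
where $\epsilon=1$ for $p>n$ and $\epsilon=0$ for $k<p<n$. The integral of the absolute value of the integrand is at most $C|M|^p$. By Fubini's theorem, and since the determinant is a null Lagrangian when $p>n$,
\begin{equation}\label{deficit}
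\int_\Omega\big[\B_p(A)-\B_p(Df)\big]\,dx=c_p\int_0^\infty t^{p-n-1}\delta(t)\,dt .
\end{equation}
So in the cases covered by Lemma \ref{level}, inequality \eqref{ineq} holds, with equality if and only if $\delta\equiv0$.

\begin{proof}[Proof of Theorem \ref{even}]
A spherical map gives equality, by Theorem \ref{rigid} and Lemma \ref{law}. Conversely, let $\delta\equiv0$. Since $p>k$, the fields $X$ and $Y$ of $Df$ still have mean $I$. So $\delta(1)=0$ forces equality almost everywhere in \eqref{low} with $t=1$. By \eqref{lower}, $\lambda\geqslant1$ almost everywhere.

The function $t\mapsto L_t(Df(x))$ is locally Lipschitz, with $|\partial_tL_t|\leqslant Ct^{k-1}\lambda^k$, and for $t\neq\lambda$
\[
L_t(Df)-\frac tk\,\partial_tL_t(Df)=\det\,[Df]_t .
\]
For $t>1$ we have $L_t(I)=1$. Therefore, for almost every $t>1$,
\[
\int_\Omega\det\,[Df]_t-|\Omega|=\delta(t)-\frac tk\,\delta'(t)=0 .
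\]
The left side is right-continuous in $t$. Hence $f$ is balanced, and it is spherical by Theorem \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Part (1) is Theorem \ref{even} applied to $A^{-1}f$. For part (2), suppose that $\delta\equiv0$. Note that $\rho(Df)=\lambda(2-\theta)=2|f_z|$ in the plane.

If $A=0$, then \eqref{lower} gives $0=\delta(t)\geqslant2t\int_\Omega|f_z|-t^2|\Omega|$ for all $t>0$. So $f_z=0$, and $f=0$.

Otherwise, after rotations and scaling, $A=\operatorname{diag}(1,a)$ with $-1\leqslant a<1$. By \eqref{lower} and Lemma \ref{matrix},
\[
L_1(Df)\geqslant\lambda(2-\theta)-1\geqslant\tr Df-1 .
\]
The right side has mean $a=L_1(A)$, so equality holds almost everywhere. Thus $Df$ has the form \eqref{form}. For such matrices
\[
Q_t(Df)\,\chi_{\{\lambda\leqslant t\}}=L_t(Df)-t\tr Df+t^2 ,
\]
so for $t>1$ the equation $\delta(t)=0$ is \eqref{hyp}.

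If moreover $|\{\lambda=t\}|=0$, the Truncation Lemma shows that $[Df]_t-A$ is the differential of a Lipschitz map supported in $\overline\Omega$. Letting $t\searrow1$ along such levels, we find a compactly supported Lipschitz map $u=(u_1,u_2)$ with
\[
A+Du=[Df]_1\leqslant I .
\]
Then $\partial_1u_1\leqslant0$, so $u_1=0$. By symmetry of $Du$ we get $\partial_1u_2=\partial_2u_1=0$, so $u_2=0$. Hence $[Df]_1=A$. As $A\ne I$, the set $\{\lambda>1\}$ is null, and $Df=A$.
\end{proof}

\section{Principal Solutions and the Sharp $\Lp^p$-Bound}

\begin{proof}[Proof of Corollary \ref{principal}]
Let $2<q<p$. By Astala's theorem \cite{As}, $f\in\W^{1,q}_{loc}$. Consider
\[
E(M)=\B_q(M)-1-\frac q2(\det M-1).
\]
Then $E(M)=O(|M-I|^2)$ near $I$, and $E\geqslant0$ on conformal matrices. Let $\eta$ be a smooth cut-off function, equal to $1$ on $\DD$ and supported in $2\DD$. Put $f_R=z+\eta(z/R)(f-z)$. By \eqref{ineq}, $\int_{\mathbb C}E(Df_R)\leqslant0$. The annulus $R<|z|<2R$ contributes $O(R^{-2})$, and the annulus $1<|z|<R$ contributes a nonnegative amount. Hence $\int_\DD E(Df)\leqslant0$, that is,
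\[
\int_\DD\B_q(Df)\leqslant\pi-\frac q2\big(\pi-|f(\DD)|\big).
\]

Suppose that $\int_\DD\B_p(Df)=\pi$. Since $\B_q(Df)\geqslant0$, Fatou's lemma as $q\nearrow p$ gives $|f(\DD)|\geqslant\pi$. By the area theorem, $f$ is the identity outside $\DD$. Now \eqref{deficit} applies with the exponent $q$. Using Fatou's lemma on both of its integrals, we obtain
\[
\int_\DD\B_p(Df)+c_p\int_0^\infty t^{p-3}\delta(t)\,dt\leqslant\pi .
\]
Thus $\delta\equiv0$. So $f$ is extremal for the exponent $q$, and is spherical.

Finally, for any spherical $f$, formula \eqref{F} with $F(s)=\min(s,t)^p$ reads
\[
\int_{\DD\cap\{\lambda\leqslant t\}}\B_p(Df)+t^p\,|\{\lambda>t\}|=\pi .
\]
Letting $t\to\infty$ proves both the necessity of the decay condition and the converse implication.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Lpcor}]
By \cite[Theorem 1.2]{HBL}, equality in \eqref{Lp} is equivalent to
\[
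|\{\lambda>t\}|=t^{-p_*}|\Omega|,\qquad t\geqslant1 .
\]
If this holds, then $\lambda>1$ almost everywhere in $\Omega$, and $\int_\Omega\lambda^n=K|\Omega|=K\int_\Omega\det Df$. Hence $\lambda^n=K\det Df$, that is, $\theta=n/p_*$, almost everywhere in $\Omega$. It follows that
\[
\int_\Omega\det\,[Df]_t=(1-t^{n-p_*})|\Omega|+t^{n-p_*}|\Omega|=|\Omega| .
\]
So $f$ is balanced, and hence spherical. Conversely, if $f$ is spherical and $\theta=n/p_*$ in $\Omega$, then Lemma \ref{law} gives $(1-p/p_*)\int_\Omega\lambda^p=|\Omega|$.

For the second assertion we use the sets $U_t$ from the proof of Theorem \ref{rigid}. Let $B$ be a component of $U_s$, let $H$ be an affine function, and put $\mu(t)=\int_{B\cap U_t}H$ for $t\geqslant s$. On each component of $U_t$ we have $\dive f-nt=-\Delta m_t$, and both $m_t$ and $\nabla m_t$ vanish on its boundary. Hence $\int_{B\cap U_t}(\dive f-nt)H=0$. Since $\dive f=n(1-1/p_*)\lambda$ in $\Omega$, this means that
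\[
(p_*-1)\int_t^\infty\mu(\tau)\,d\tau=t\,\mu(t),\qquad\text{and so}\qquad\mu(t)=(s/t)^{p_*}\mu(s).
\]
Thus $B\cap U_t$ has measure $(s/t)^{p_*}|B|$, and its barycentre is the centre of $B$.

In particular $Df$ is unbounded on $B$, so $\overline B$ contains one of the finitely many exceptional points. A point lies in the closures of at most two disjoint balls. Therefore the number of components of $U_t$ is bounded independently of $t$.

Fix a component $B=B(c,r)$ of $U_1$, and let $N(t)$ be the number of components of $B\cap U_t$. Every component contains components of all higher levels, so $N$ is nondecreasing. Being bounded, it is constant immediately to the right of any $s$, and by \eqref{union} that constant is $N(s)$.

Suppose that $N(t)=1$ for all $t<s$, where $s>1$. Then $B\cap U_t=B(c,rt^{-p_*/n})$ for these $t$. The set $B\cap U_s$ fills the ball $B'=B(c,rs^{-p_*/n})$ up to a null set, so the closures of its finitely many components cover $\partial B'$. A smaller ball inside $B'$ touches $\partial B'$ in at most one point. Hence $N(s)=1$.

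It follows that $N\equiv1$, and \eqref{formula} gives the stated radial stretch on $B$.
\end{proof}

\section{Eccentric Mappings}\label{se:examples}

\subsection{Extremals that are not piecewise radial}
For $0\leqslant\sigma\leqslant1$, let $B_\sigma$ be the ball with centre $c(\sigma)=\sigma e_1/4$ and radius $r(\sigma)=1-\sigma/2$. These balls are strictly nested. Define $\sigma(x)$ by $x\in\partial B_{\sigma(x)}$, and put $\sigma=0$ outside $B_0$ and $\sigma=1$ inside $B_1$. In the shell between these two balls,
\[
\nabla\sigma=-\frac{4\nu}{2-\nu_1},\qquad\nu=\frac{x-c(\sigma)}{r(\sigma)} .
\]
Let $p>n$. Choose a nonconstant function $h$ with $h(0)=1$, $h'\in\mathscr C^\infty_\circ(0,1)$ and $0\leqslant h'\leqslant n/(4p)$, and set
\[
f(x)=x+\int_0^{\sigma(x)}\big(x-c(\tau)\big)h'(\tau)\,d\tau .
\]
Then $f\in Id+\mathscr C^\infty_\circ(B_0)$, and $Df$ has the form \eqref{form} with
\[
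\lambda=h(\sigma),\qquad\theta=\frac{4\,r(\sigma)\,h'(\sigma)}{(2-\nu_1)\,h(\sigma)}\leqslant\frac np .
\]
On $\partial B_\sigma$ we have $f(x)=h(\sigma)x+\text{const}$. So $f$ is a spherical diffeomorphism with $\B_p(Df)\geqslant0$. In the plane it gives equality in \cite[Theorem 1.2]{AIPS}.

The distortion of $f$ is nonconstant on every level sphere of $|Df|$ on which $\theta>0$. A piecewise radial map other than the identity has such spheres on which the distortion is constant. Hence $f$ is not piecewise radial.

\subsection{On odd dimensions}
Theorem \ref{rigid}, Corollary \ref{Lpcor} and the examples above hold in every dimension. So does the equality $\int_\Omega\B_p(Df)=|\Omega|$ for spherical maps in $\W^{1,p}$. We have not proved the converse when $n$ is odd, because the functionals $L_t$ use the minors of order $n/2$.

\begin{conjecture}
Theorem \ref{even} remains true in odd dimensions $n\geqslant3$.
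\end{conjecture}

By Theorem \ref{rigid}, the equality part of this conjecture amounts to showing that every extremal is balanced.

\begin{thebibliography}{99}

\bibitem{Ag} A. Agazzi, K. Astala, R. Ba\~nuelos et al., \emph{Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform}, arXiv:2609.28311.

\bibitem{As} K. Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. \textbf{173} (1994), 37--60.

\bibitem{AFGKK} K. Astala, D. Faraco, A. Guerra, A. Koski and J. Kristensen, \emph{The local Burkholder functional, quasiconvexity and Geometric Function Theory}, arXiv:2309.03495.

\bibitem{AIPS} K. Astala, T. Iwaniec, I. Prause and E. Saksman, \emph{Burkholder integrals, Morrey's problem and quasiconformal mappings}, J. Amer. Math. Soc. \textbf{25} (2012), 507--531; arXiv:1012.0504.

\bibitem{BM} A. Baernstein II and S. J. Montgomery-Smith, \emph{Some conjectures about integral means of $\partial f$ and $\bar\partial f$}, Complex Analysis and Differential Equations (Uppsala, 1997), Uppsala Univ., 1999, 92--109.

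\bibitem{Bu} D. L. Burkholder, \emph{Sharp inequalities for martingales and stochastic integrals}, Ast\'erisque \textbf{157--158} (1988), 75--94.

\bibitem{Gu} A. Guerra, \emph{Quasiconvexity of the Burkholder function on symmetric matrices}, arXiv:2608.23388.

\bibitem{GS} B. Gustafsson and M. Sakai, \emph{Properties of some balayage operators, with applications to quadrature domains and moving boundary problems}, Nonlinear Anal. \textbf{22} (1994), 1221--1245.

\bibitem{HBL} Ti Ren Huang, Bian Yao Kai and Xin Yu Li, \emph{Sharp higher integrability and extremal distributions for mappings of bounded distortion}, arXiv:2612.42134.

\bibitem{Iw} T. Iwaniec, \emph{Nonlinear Cauchy--Riemann operators in $\mathbb R^n$}, Trans. Amer. Math. Soc. \textbf{354} (2002), 1961--1995.

\bibitem{Mo} C. B. Morrey, \emph{Quasi-convexity and the lower semicontinuity of multiple integrals}, Pacific J. Math. \textbf{2} (1952), 25--53.

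\bibitem{Sv} V. \v Sver\'ak, \emph{New examples of quasiconvex functions}, Arch. Rational Mech. Anal. \textbf{119} (1992), 293--300.

\bibitem{We} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. \textbf{43} (1971), 319--320.

\end{thebibliography}
\end{document}
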